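\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ep}[1]{\langle #1\rangle}

\begin{document}

\title{Larkin-Ovchinnikov-Fulde-Ferrell ground states of polarized Fermi gases on a sphere at arbitrarily weak attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent Bogoliubov-de Gennes (BdG) study of a spin-polarized Fermi gas on a sphere found the Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) state only near the edge of the uniform superfluid. We prove that it is the ground state in a far larger region. At fixed particle numbers with two different open shells, every minimizer of the unrestricted BdG energy is paired, and it is modulated at all sufficiently weak attractions. For a large gas of any polarization $0<p<1$, this covers the whole range $-\ln(k_Fa_s)<\ln p-1$. As the attraction vanishes, azimuthally symmetric gaps capture only a fraction of the condensation energy that tends to zero for a large gas. We then remove the mean-field approximation. For two large, equally filled shells whose angular momenta differ by any fixed $L\ge1$, the exact weak-coupling ground state has a condensate of pairs with angular momentum at least $L$. For adjacent shells, the number of pairs with unit angular momentum reaches at least $85\%$ of the Pauli bound.
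\end{abstract}

\maketitle

\section{Introduction}

A Fermi superfluid can accommodate unequal spin populations by modulating its order parameter, as proposed by Larkin and Ovchinnikov~\cite{LO} and by Fulde and Ferrell~\cite{FF}. This LOFF state has been sought in superconductors and in ultracold atoms~\cite{Liao,Kinnunen}. In a continuum gas in more than one dimension, the case for it rests largely on mean-field theory, which assigns it a narrow window.

Shell-shaped atomic clouds~\cite{Carollo,Jia} raise the same question on a sphere. For equal populations, mean-field studies have treated the BCS-BEC crossover~\cite{HeGuoChien}, vortex arrays~\cite{Sony}, and the suppression of uniform pairing at closed shells~\cite{Frigato}. He and Chien~\cite{HeChien} solved the Bogoliubov-de Gennes (BdG) equation of the polarized gas numerically, assuming azimuthal symmetry. They obtained LOFF solutions only near the line where the uniform solutions end, and concluded that the state is fragile.

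Degenerate shells are known to enhance pairing in harmonic traps~\cite{HM,BH}. Castorina \emph{et al.}~\cite{Castorina} found numerically that a gap with radial nodes appears when the two Fermi levels lie in different oscillator shells, and size oscillations of LOFF order were studied in Ref.~\cite{Samokhvalov}. The idea of pairing between shells is therefore not new. Nuclear models also show that pairing in an open shell must compete with deformation of the density~\cite{ZV}, an effect absent from the BdG equation of Ref.~\cite{HeChien}.

Here we prove two results. The first concerns the model of Ref.~\cite{HeChien}, with no symmetry imposed on the gap. If the two species have different open shells, its ground state is a LOFF state under an explicit condition that includes all sufficiently weak attractions. For a large gas at fixed polarization, the weak-coupling ground state also breaks azimuthal symmetry.

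The second result concerns the full Hamiltonian with a contact interaction. For large shells with a fixed mismatch and equal fillings, we determine the leading weak-coupling energy and show that pairing beats every deformed normal state. The exact ground state then has a pair condensate, in the sense of Yang~\cite{Yang}, at nonzero angular momentum. We know of no earlier proof of LOFF pairing on a sphere, either within mean-field theory or beyond it.

Section~\ref{sec:theory} sets up the model. Section~\ref{sec:bdg} compares the uniform, LOFF, and azimuthally symmetric BdG states. Section~\ref{sec:exact} treats the many-body problem. Section~\ref{sec:impl} describes consequences and limitations, and Sec.~\ref{sec:concl} is a summary.

\section{Theoretical framework}\label{sec:theory}

\subsection{Fermi gas with two open shells}

We set $\hbar=k_B=1$ and measure energy in units of $1/(2m_0R^2)$, where $m_0$ is the atomic mass and $R$ the radius. All integrals over the sphere or the rotation group have total weight one. Shell $l$ has energy $\epsilon_l=l(l+1)$ and degeneracy $D_l=2l+1$. As in Ref.~\cite{HeChien}, the fields contain the shells $l\le\Lambda$, and the coupling is fixed by the binding energy $E_B>0$:
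\begin{equation}
H=\sum_{lm\sigma}\epsilon_l c^\dag_{lm\sigma}c_{lm\sigma}-g\int d\br\,\psi^\dag_\up\psi^\dag_\dn\psi_\dn\psi_\up,
\qquad \frac1g=\sum_{l\le\Lambda}\frac{D_l}{2\epsilon_l+E_B}.
\label{H}
\end{equation}
We keep the conventions of that work: $N=N_\up+N_\dn$, $p=(N_\up-N_\dn)/N$, $E_F\simeq N/2$, and $E_B/E_F=2/(k_Fa_s)^2$, with $a_s$ the scattering length.

Throughout, the two species have different open shells $a$ and $b$:
\begin{equation}
N_\up=a^2+n_\up,\quad N_\dn=b^2+n_\dn,\quad 0<n_\up<D_a,\quad 0<n_\dn<D_b,\quad L=a-b\ge1 .
\label{open}
\end{equation}
At fixed $p>0$ and large $N$, this only requires that neither $N_\sigma$ be a perfect square. We write $D=D_b$, $\nu_\up=n_\up/D_a$, and $\nu_\dn=n_\dn/D_b$. The cutoff is any integer $\Lambda\ge a$.

\subsection{BdG formalism}

Let $y_i$ be a real orthonormal basis of spherical harmonics. The one-body matrix of a state is
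\begin{equation}
\Gamma=\begin{pmatrix}\gamma_\up&\alpha\\ \alpha^\dag&1-\gamma_\dn\end{pmatrix},\quad
(\gamma_\up)_{ii'}=\ep{c^\dag_{i'\up}c_{i\up}},\quad
(\gamma_\dn)_{jj'}=\ep{c^\dag_{j\dn}c_{j'\dn}},\quad
\alpha_{ij}=\ep{c_{j\dn}c_{i\up}} .
\end{equation}
It obeys $0\le\Gamma\le1$. Conversely, every such matrix belongs to a Gaussian state with no other contractions~\cite{BLS}. The BdG energy is
\begin{equation}
E[\Gamma]=\Tr\,\epsilon(\gamma_\up+\gamma_\dn)-g\int d\br\,|\Phi|^2,\qquad
\Phi(\br)=\sum_{ij}\alpha_{ij}y_i(\br)y_j(\br).
\end{equation}
Its variation gives the BdG equation with $\Delta=-g\Phi$. A BdG ground state is a minimizer over all $\Gamma$ with $\Tr\gamma_\sigma=N_\sigma$, and one exists by compactness. The condensation energy is $E_c=E_{\rm free}-\min E$, where $E_{\rm free}$ is the ground-state energy of the free gas.

\subsection{Couplings between shells}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_q$ for the Schatten norms, and $\ep{A,B}=\Tr A^\dag B$. Let $\Pi_l$ project on shell $l$. For a spherical harmonic $Y$, put $G^{ll'}[Y]=\Pi_lY\Pi_{l'}$. If $Y$ has degree $J$, the addition theorem gives
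\begin{equation}
\ep{G^{ll'}[Y],G^{ll'}[Y']}=\kappa_J^{ll'}\int d\br\,Y^*Y',\qquad
\kappa_J^{ll'}=\frac{D_lD_{l'}}2\int_{-1}^1P_lP_{l'}P_J\,dx .
\label{orth}
\end{equation}
Adams' formula~\cite{Adams} evaluates the integral:
\begin{equation}
\kappa_J^{ll'}=D_lD_{l'}\frac{A_{s-l}A_{s-l'}A_{s-J}}{(2s+1)A_s},\qquad
s=\frac{l+l'+J}2,\qquad A_k=4^{-k}\binom{2k}{k}.
\label{adams}
\end{equation}
The coupling vanishes unless all subscripts are nonnegative integers. Thus $\kappa_J\equiv\kappa_J^{ab}$ is nonzero exactly for $J=L,L+2,\dots,a+b$. We call these values resonant.

We need three consequences of Eq.~\eqref{adams}. First, $A_k$ and $1/(D_kA_k)$ are decreasing and log-convex, since their successive ratios are $(2k+1)/(2k+2)$ and $(2k+2)/(2k+3)$. Hence $\kappa_J$ is log-convex along the resonant values. Its endpoints obey $\kappa_{a+b}/\kappa_L=(A_a/A_L)D_aA_a/(D_{a+b}A_{a+b})\le1$, so
\begin{equation}
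\max_J\kappa_J=\kappa_L=DA_LA_b/A_a .
\end{equation}
Second, for fixed $L\ge0$ and $J$ and for $b\to\infty$,
\begin{equation}
\kappa_J/D\to k_J^{(L)}\equiv A_{(J-L)/2}A_{(J+L)/2},
\label{klim}
\end{equation}
with $k_J^{(L)}=0$ if $J-L$ is odd or negative. Third, $A_k$ is comparable to $(k+1)^{-1/2}$. At fixed $L\ge0$ this gives $\kappa_J\le CD/(J+1)$ for $J\le b$, and $\kappa_J^2\le CD/(a+b-J+1)$ for $J>b$. Therefore, for $J_0\ge1$,
\begin{equation}
\sum_{J>J_0}D_J\kappa_J^4\le C\,(D^4J_0^{-2}+D^3).
\label{tail}
\end{equation}
Constants denoted by $C$ depend at most on $L$.

\section{Possible solutions}\label{sec:bdg}

\subsection{Uniform solutions}

We first bound the kinetic cost of pairing in each angular momentum channel. Put $\xi_{ll'}=|\epsilon_l-\epsilon_a|+|\epsilon_{l'}-\epsilon_b|$ and
\begin{equation}
\chi_J=\sum_{l,l'\le\Lambda}\frac{\kappa_J^{ll'}}{\xi_{ll'}},\qquad 0\le J\le2\Lambda,
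\end{equation}
omitting terms with zero numerator. Only $\xi_{ab}$ vanishes, so $\chi_J$ is infinite exactly for resonant $J$.

Let $E_{\rm kin}$ be the kinetic energy in excess of $E_{\rm free}$. Since the particle numbers are fixed, we may measure the levels of the two species from $\epsilon_a$ and $\epsilon_b$. Each orbital then contributes its distance from the Fermi level times its particle or hole occupation. The inequality $\Gamma^2\le\Gamma$ gives $\alpha\alpha^\dag\le\gamma_\up(1-\gamma_\up)$ and $\alpha^\dag\alpha\le\gamma_\dn(1-\gamma_\dn)$. It follows, as usual in BCS theory~\cite{HHSS}, that $\|\alpha\|\le1/2$ and
\begin{equation}
E_{\rm kin}\ge\sum_{ll'}\xi_{ll'}\|\alpha^{ll'}\|_2^2,\qquad \alpha^{ll'}=\Pi_l\alpha\Pi_{l'} .
\label{kin}
\end{equation}

The harmonic components of $\Phi$ are $\Phi_{JM}=\sum_{ll'}\ep{G^{ll'}[Y_{JM}],\alpha^{ll'}}$. We apply the Cauchy-Schwarz inequality to this sum and Bessel's inequality, with Eq.~\eqref{orth}, to each block. The result is $\sum_{JM}|\Phi_{JM}|^2/\chi_J\le E_{\rm kin}$. Let $W_J$ be the fraction of $\int|\Delta|^2$ carried by degree $J$. Every state with $E[\Gamma]<E_{\rm free}$ must then satisfy
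\begin{equation}
\sum_J\frac{W_J}{g\chi_J}<1 .
\label{weights}
\end{equation}
A uniform gap has $W_0=1$. Thus no uniform state lies below the free gas if
\begin{equation}
\frac1g-\chi_0=\sum_{l\le\Lambda}D_l\left[\frac1{2\epsilon_l+E_B}-\frac1{|\epsilon_l-\epsilon_a|+|\epsilon_l-\epsilon_b|}\right]\ge0 .
\label{crit}
\end{equation}

The sum converges absolutely as $\Lambda\to\infty$, and its $l=0$ term diverges as $E_B\to0$. Hence Eq.~\eqref{crit} holds for all small $E_B$, uniformly in the cutoff. Now let $N\to\infty$ and $\Lambda/a\to\infty$ at fixed $0<p<1$ and $k_Fa_s$. Then $\epsilon_{a,b}/E_F\to1\pm p$, and the sum tends to
\begin{equation}
\int_0^\infty dx\left[\frac1{2x+E_B/E_F}-\frac1{2\max(|x-1|,p)}\right]=\ln(p\,k_Fa_s)-1 .
\end{equation}
For a large gas, Eq.~\eqref{crit} therefore holds whenever
\begin{equation}
-\ln(k_Fa_s)<\ln p-1 .
\label{region}
\end{equation}

\subsection{LOFF solutions}

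We next show that the gas pairs at every $g>0$, with
\begin{equation}
E_c\ge\tfrac12\,g\,w\,\kappa_LD>0,\qquad w=\min\{\nu_\up(1-\nu_\dn),\,\nu_\dn(1-\nu_\up)\}.
\label{Ec}
\end{equation}

Write $G_M=G^{ab}[Y_{LM}]$. By Schur's lemma, $\sum_MG_M^\dag G_M=(D_L\kappa_L/D_b)\Pi_b$ and $\sum_MG_MG_M^\dag=(D_L\kappa_L/D_a)\Pi_a$. Take $Y$ of degree $L$ with independent standard complex Gaussian coefficients, and put $G=G^{ab}[Y]$. The mean of $\|G\|_4^4$ is $D_L^2\kappa_L^2(D_a^{-1}+D_b^{-1})$, while the mean of $(\int|Y|^2)^2$ is $D_L(D_L+1)$. Some normalized $Y$ therefore has $\|G\|_4^4\le2\kappa_L^2/D$. For this $Y$, H\"older's inequality gives
\begin{equation}
\|G\|_1^2\ge\|G\|_2^6/\|G\|_4^4\ge\kappa_LD/2 .
\end{equation}

Write $G=\mathcal U|G|$, where $\mathcal U$ is an isometry from shell $b$ into shell $a$. Fill the lower shells and leave the higher ones empty. On the open shells take $\gamma_\up=\nu_\up\Pi_a$, $\gamma_\dn=\nu_\dn\Pi_b$, and $\alpha=\sqrt w\,\mathcal U$. The definition of $w$ ensures $0\le\Gamma\le1$. This state has $E_{\rm kin}=0$ and $\int Y^*\Phi=\sqrt w\,\|G\|_1\equiv\Phi_0$, which proves Eq.~\eqref{Ec}.

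Equations~\eqref{weights} and \eqref{Ec} give our first result. \emph{Under conditions \eqref{open} and \eqref{crit}, every BdG ground state has a nonzero, nonuniform gap, and its energy is strictly below that of every normal or uniform state.} Equation~\eqref{weights} also shows that the total weight of the nonresonant harmonics is $O(g)$ as $g\to0$ at fixed cutoff. In this limit the gap has parity $(-1)^L$ and no harmonic of degree below $L$. In particular, it oscillates about zero mean, unlike a phase-separated superfluid patch.

The bare coupling $g$ vanishes as $\Lambda\to\infty$ at fixed $E_B$, but $E_c$ does not. To see this, add to the trial state the block
\begin{equation}
\alpha'=t\sum_{a<l,l'\le\Lambda}G^{ll'}[Y]/\xi_{ll'},\qquad t>0.
\end{equation}
Give it the occupations $h(\alpha'\alpha'^\dag)$ and $h(\alpha'^\dag\alpha')$, where $h(x)=(1-\sqrt{1-4x})/2\le x+4x^2$. Only $|l-l'|\le L$ contributes, and $\|G^{ll'}[Y]\|\le\max|Y|$. Thus $\|\alpha'\|_2$, $\|\epsilon^{1/2}\alpha'\|$, and $\|\alpha'\epsilon^{1/2}\|$ are $O(t)$, uniformly in $\Lambda$. We restore the particle numbers by lowering $\nu_\sigma$ by $O(t^2)$.

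Let $\chi'$ be the part of $\chi_L$ with $l,l'>a$. The new state has $E_{\rm kin}\le t^2\chi'+O(t^4)$ and $\int Y^*\Phi=\Phi_0+t\chi'+O(t^2)$. Using $-gx^2\le t^2/g-2tx$, we find
\begin{equation}
E_c\ge2t\Phi_0-t^2(1/g-\chi')-O(t^3).
\end{equation}
Completeness gives $\sum_{l'}\kappa_L^{ll'}=D_l$, so $\chi'\ge\sum_{a+L<l\le\Lambda-L}D_l/(2\epsilon_{l+L})$. Hence $1/g-\chi'$ is bounded above uniformly in $\Lambda$. A small fixed $t$ then gives a positive lower bound on $E_c$ that is independent of the cutoff.

\subsection{Azimuthally symmetric solutions}\label{sec:axial}

Let $E_c^{\rm ax}$ be the largest energy gain among states with a gap of the form $\Delta(\theta)e^{iM\phi}$, for any integer $M$. The ansatz of Ref.~\cite{HeChien} is the case $M=0$. We show that
\begin{equation}
\limsup_{g\to0}\frac{E_c^{\rm ax}}{E_c}\longrightarrow0
\quad\text{as $L,b\to\infty$ with $w$ bounded away from zero.}
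\label{axial}
\end{equation}
This limit includes $N\to\infty$ at any fixed $0<p<1$.

A state that gains energy has $E_{\rm kin}=O(g)$. By Eq.~\eqref{kin}, all blocks other than $\alpha^{ab}$ are then $O(\sqrt g)$. Using complex harmonics and $\hat G_{JM}=G^{ab}[Y_{JM}]/\sqrt{\kappa_J}$, we obtain
\begin{equation}
\limsup_{g\to0}\frac{E_c^{\rm ax}}g\le\max_{M,\ \|\alpha^{ab}\|\le1/2}\ \sum_J\kappa_J|\ep{\hat G_{JM},\alpha^{ab}}|^2 .
\label{axsum}
\end{equation}
Fix an integer $j\ge1$. By Eq.~\eqref{adams}, both $\kappa_{L+2j}/\kappa_L$ and $\kappa_{a+b-2j}/\kappa_{a+b}$ tend to $A_j$. Log-convexity gives $\kappa_J\le[A_j+o(1)]\kappa_L$ for $L+2j\le J\le a+b-2j$. Since $\|\alpha^{ab}\|_2^2\le D/4$, these terms contribute at most $[A_j+o(1)]\kappa_LD/4$.

There remain the values $J=L+2i$ and $J=a+b-2i$ with $0\le i<j$. In the basis $|lm\rangle$, the nonzero entries of $\hat G_{JM}$ are, up to signs, the Clebsch-Gordan coefficients $C_m=\ep{a,M-m;b,m|JM}$. Let $\boldsymbol\ell$ be the angular momentum in shell $b$, and $\mathbf J$ that of the pair. On $|JM\rangle$ we have $\boldsymbol\ell\cdot\mathbf J=(\epsilon_J+\epsilon_b-\epsilon_a)/2\equiv\beta$. With $m_0'=\beta M/\epsilon_J$,
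\begin{equation}
\sum_m(m-m_0')^2C_m^2\le\ep{(\boldsymbol\ell-\beta\mathbf J/\epsilon_J)^2}=\epsilon_b-\beta^2/\epsilon_J\equiv\sigma^2 .
\end{equation}
For the two groups of $J$, $\beta=-bL+O(L)$ and $\beta=b(a+b)+O(a)$, respectively. In both cases $\sigma=o(b)$.

The Cauchy-Schwarz inequality with weights $1+\sigma^2+(m-m_0')^2$ now gives $(\sum_m|C_m|)^2=O(1+\sigma)=o(D)$, uniformly in $M$. Every entry of $\alpha^{ab}$ has modulus at most $1/2$, so these $2j$ terms contribute $o(\kappa_LD)$. Letting $j\to\infty$ shows that the right side of Eq.~\eqref{axsum} is $o(\kappa_LD)$. Comparison with Eq.~\eqref{Ec} proves Eq.~\eqref{axial}.

\section{Many-body results}\label{sec:exact}

\subsection{Pair condensate at weak coupling}

We now return to the Hamiltonian~\eqref{H} at sharp particle numbers. As $g\to0$ at fixed cutoff, degenerate perturbation theory applies. The filled shells have uniform density, so the projected interaction is $-g(N_\up N_\dn-n_\up n_\dn+V)$, where
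\begin{equation}
V=\sum v_{ii'jj'}\,c^\dag_{i\up}c_{i'\up}c^\dag_{j\dn}c_{j'\dn},\qquad v_{ii'jj'}=\int d\br\,y_iy_{i'}y_jy_{j'} .
\end{equation}
From here on, $i,i'$ belong to shell $a$, $j,j'$ belong to shell $b$, and the $Y_{JM}$ are real. Every limit point of exact ground states is an eigenvector of $V$ with the largest eigenvalue $V_{\max}(n_\up,n_\dn)$. At temperature $T=\tau gD$, the canonical Gibbs state tends to a state proportional to $e^{V/(\tau D)}$. We consider both kinds of limit, with $\tau=0$ denoting any limit of ground states.

Define the pair, spin-flip, and density multipoles
\begin{equation}
\hat\Phi_{JM}=\sum G^{ab}[Y_{JM}]_{ij}\,c_{j\dn}c_{i\up},\quad
S_{JM}=\sum G^{ab}[Y_{JM}]_{ij}\,c^\dag_{j\dn}c_{i\up},\quad
\rho^\up_{JM}=\sum G^{aa}[Y_{JM}]_{ii'}\,c^\dag_{i\up}c_{i'\up},
\end{equation}
and likewise $\rho^\dn_{JM}$. For resonant $J$, the operator $\hat\Phi^\dag_{JM}/\sqrt{\kappa_J}$ creates a normalized pair of angular momentum $J$. The number of such pairs is
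\begin{equation}
Q_J=\kappa_J^{-1}\sum_M\ep{\hat\Phi^\dag_{JM}\hat\Phi_{JM}},
\end{equation}
and we set $Q_J=0$ for other $J$. The two-body density matrix has an eigenvalue of at least $Q_J/D_J$. For a product of Slater determinants of the two species, $Q_J/D_J\le1$. A value $Q_J\propto D$ at fixed $J$ means that a finite fraction of the open-shell atoms form a pair condensate~\cite{Yang}.

Our second result is the following. \emph{Fix any $L\ge1$ and $0<\nu<1$, and let $b\to\infty$ with $\nu_\up,\nu_\dn\to\nu$. There are $J_0$, $c>0$, and $\tau_0>0$, depending only on $L$ and $\nu$, such that for $0\le\tau\le\tau_0$}
\begin{equation}
\liminf_{b\to\infty}\frac1D\sum_{L\le J\le J_0}Q_J\ge c .
\label{main}
\end{equation}
\emph{For $L=1,2,3$, the lowest channel alone satisfies}
\begin{equation}
\liminf_{b\to\infty}\frac{Q_L}D\ge c_L\,\nu(1-\nu)-\frac{2\tau\ln2}{A_L-1/4},\qquad
c_1=\frac{3\pi^2}{16}-1,\quad c_2=\frac12,\quad c_3=\frac{43}{168}.
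\label{explicit}
\end{equation}
For comparison, the proof also gives the Pauli bound $\limsup Q_L/D\le\nu(1-\nu)$ for arbitrary states at this filling, and $c_1>0.85$.

We first reduce $V$ to finitely many multipoles. We then express the energy as a classical functional and show that no unpaired configuration maximizes it.

\subsection{Density, pair, and spin-flip channels}

For a real tensor $r_{ii'jj'}$, put
\begin{equation}
V[r]=\tfrac14\sum r_{ii'jj'}[c^\dag_{i\up},c_{i'\up}][c^\dag_{j\dn},c_{j'\dn}] .
\end{equation}
The tensor can be read as a matrix in three ways, with index groups $(ii'|jj')$, $(ij|i'j')$, and $(ij'|i'j)$. Let $\|r\|_*$ be the largest Schatten 4-norm of the three. We need the estimate
\begin{equation}
\|V[r]\|\le CD\,\|r\|_* .
\label{norm}
\end{equation}
The method of squaring cubic operators is that of Hastings and O'Donnell~\cite{HO} and Christiansen~\cite{Christiansen}, and related bounds appear in Ref.~\cite{Parekh}. We include a derivation for completeness.

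Let $\omega_k$, with $\omega_k^2=1$, be the $d=2(D_a+D_b)$ Majorana operators of the two shells. For a real, totally antisymmetric tensor $Z$, viewed also as a $d^2\times d^2$ matrix, write
\begin{equation}
O[Z]=\sum_k\omega_k\eta_k,\qquad \eta_k=\sum Z_{kk_1k_2k_3}\,\omega_{k_1}\omega_{k_2}\omega_{k_3}=-\eta_k^\dag .
\end{equation}
In $\eta_k^2$, the terms with no contraction or two contractions cancel by antisymmetry. The rest give $\sum_k\eta_k^\dag\eta_k=6\|Z\|_2^2-9\,O[Z']$, where $Z'$ is the antisymmetrization of the matrix square $Z^2$. Since $O[Z]$ is Hermitian, the Cauchy-Schwarz inequality yields
\begin{equation}
\|O[Z]\|^2\le d\left(6\|Z\|_2^2+9\|O[Z']\|\right),\qquad \|Z'\|_2\le\|Z\|_4^2\le\|Z\|_2^2\le d\|Z\|_4^2 .
\label{sos}
\end{equation}
The finite number $B=\sup_Z\|O[Z]\|/\|Z\|_2$ thus obeys $B^2\le d(6+9B)$, so $B\le10d$. Inserting $\|O[Z']\|\le10d\|Z\|_4^2$ into Eq.~\eqref{sos} gives $\|O[Z]\|\le10d\|Z\|_4$. Finally, $V[r]$ is a combination of 16 operators $O[Z]$ with bounded coefficients. Each $Z$ is a signed average of copies of $r$ with permuted indices, so $\|Z\|_4\le\|r\|_*$. This proves Eq.~\eqref{norm}.

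By completeness of the harmonics, $v$ has three expansions:
\begin{equation}
v_{ii'jj'}=\sum_{JM}G^{aa}_{ii'}G^{bb}_{jj'}=\sum_{JM}G^{ab}_{ij}G^{ab}_{i'j'}=\sum_{JM}G^{ab}_{ij'}G^{ab}_{i'j},
\end{equation}
where each $G$ has the argument $Y_{JM}$. By Eq.~\eqref{orth}, these are singular value decompositions of the three matrices. The singular values are $(\kappa_J^{aa}\kappa_J^{bb})^{1/2}$, $\kappa_J$, and $\kappa_J$, each with multiplicity $D_J$.

Let $r$ be $v$ minus the terms with $J\le J_0$ of \emph{all three} expansions. In any one index grouping, $r$ is the tail of the matching expansion minus finitely many terms of the other two. The tail has 4-norm at most $C(DJ_0^{-1/2}+D^{3/4})$ by Eq.~\eqref{tail}. Each other term is, up to a permutation of columns, a tensor product of two bounded matrices of size $O(D)$. Its 4-norm is therefore $O(D^{1/2})$.

We apply Eq.~\eqref{norm} to this $r$. The difference $V[v]-V$ cancels against the corresponding difference in the $J=0$ density term. The other density matrices $G^{ll}$ are traceless, and reordering the finitely many pair and spin-flip terms costs $O(D)$. Hence
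\begin{equation}
V=\sum_{J\le J_0,\,M}\left(\rho^\up_{JM}\rho^\dn_{JM}+\hat\Phi^\dag_{JM}\hat\Phi_{JM}-S^\dag_{JM}S_{JM}\right)+\mathcal R,\qquad
\limsup_{b\to\infty}\frac{\|\mathcal R\|}{D^2}\le\frac C{\sqrt{J_0}} .
\label{channels}
\end{equation}

\subsection{Ground-state energy}

\subsubsection{Classical functional}

An atom in a large shell moves along a great circle. Following the standard semiclassical constructions~\cite{Lieb,Weinstein}, we label the circles by rotations $\Omega\in SO(3)$ and define
\begin{equation}
Y^{(q)}(\Omega)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-iq\phi}\,Y\big(\Omega(\cos\phi,\sin\phi,0)\big).
\end{equation}
For a harmonic of degree $J$, this is a Wigner rotation matrix element times the equatorial value of the complex harmonic $Y_{Jq}$. At fixed $q$, the functions $Y^{(q)}_{JM}$ are thus orthogonal, with squared norm $|Y_{Jq}(\pi/2,0)|^2/D_J=k_J^{(q)}$.

Call a real function $f(\Omega)$ and a complex function $\zeta(\Omega)$ admissible if $|\zeta|^2\le f(1-f)$. They represent the occupation and the pair amplitude on each circle. Put
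\begin{equation}
x_{JM}=\int d\Omega\,Y^{(0)}_{JM}f,\qquad z_{JM}=\int d\Omega\,Y^{(L)*}_{JM}\zeta,\qquad
F(f,\zeta)=\sum_{J\ge1,\,M}\left(x_{JM}^2+|z_{JM}|^2\right).
\end{equation}
Let $F_*$ be the supremum of $F$ over admissible pairs with $x_{00}=\int f=\nu$. We will show that
\begin{equation}
\lim_{b\to\infty}V_{\max}/D^2=\nu^2+F_* .
\label{energy}
\end{equation}

Let $e_l=e_l(\Omega)$ be the normalized orbital $\sin^l\theta\,e^{il\phi}$, rotated by $\Omega$. These orbitals obey $D_l\int d\Omega\,|e_l\rangle\langle e_l|=\Pi_l$. Take $(l,l')=(a,a)$, $(b,b)$, or $(a,b)$, and $q=l-l'$. The orbitals concentrate on the great circle, so $\ep{e_l|Y|e_{l'}}\to Y^{(q)}$ uniformly in $\Omega$ for a fixed normalized harmonic $Y$ of degree $J$.

Put $G=G^{ll'}[Y]$ and $\tilde G=D\int d\Omega\,Y^{(q)}|e_l\rangle\langle e_{l'}|$. Any matrix $B$ satisfies $\int d\Omega\,|\ep{e_l|B|e_{l'}}|^2\le\|B\|_2^2/D$, and by duality $\|\tilde G\|_2^2\le Dk_J^{(q)}$. Both $\ep{\tilde G,G}/D$ and $\|G\|_2^2/D$ tend to $k_J^{(q)}$, the latter by Eq.~\eqref{klim}. Hence $\|G-\tilde G\|_2^2=o(D)$. Uniformly in $\|B\|\le1$, this gives
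\begin{equation}
\frac1D\ep{G^{ll'}[Y],B}=\int d\Omega\,Y^{(q)*}\ep{e_l|B|e_{l'}}+o(1).
\label{symbol}
\end{equation}

\subsubsection{Lower bound}

Given admissible $(f,\zeta)$ with $\int f=\nu$, take the Gaussian state with
\begin{equation}
\gamma_\up=D_a\!\int\! d\Omega\,f|e_a\rangle\langle e_a|,\quad
\gamma_\dn=D_b\!\int\! d\Omega\,f|e_b\rangle\langle e_b|,\quad
\alpha=\sqrt{D_aD_b}\!\int\! d\Omega\,\zeta|e_a\rangle\langle e_b| .
\end{equation}
Both $\Gamma$ and $1-\Gamma$ are integrals of positive matrices, so the state exists. Wick's theorem gives $\ep V=\sum_{JM}(\ep{\rho^\up_{JM}}\ep{\rho^\dn_{JM}}+|\ep{\hat\Phi_{JM}}|^2)$, and $\ep{\hat\Phi_{JM}}/D\to z_{JM}$.

Let $\bn=\Omega\hat{\mathbf z}$ be the normal of the circle, so that $Y^{(0)}_{JM}=P_J(0)Y_{JM}(\bn)$. For shell $l$, $\ep{\rho_{JM}}/D_l$ equals $\int d\Omega\,fY_{JM}(\bn)$ times the mean of $P_J(\cos\theta)$ in the unrotated orbital $e_l$. This mean is bounded by one and tends to $P_J(0)$. Dominated convergence for the density sum and Fatou's lemma for the pair sum give $\liminf\ep V/D^2\ge\nu^2+F(f,\zeta)$.

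To pass to sharp particle numbers, we use $0\le V\le D_aD_b$ and the identities
\begin{equation}
\sum_ic^\dag_{i\up}Vc_{i\up}=(n_\up-1)V,\qquad
\sum_ic_{i\up}Vc^\dag_{i\up}=(D_a-n_\up-1)V+D_an_\dn .
\end{equation}
They show that removing or adding a random spin-up atom lowers $\ep V$ by at most $D_aD_b/\min(n_\up,D_a-n_\up)$. The analogous bound holds for spin down. Thus $V_{\max}$ changes by $O(D)$ per atom at fillings near $\nu$. The trial state has mean fillings $\nu$ and number variances $O(D)$. Chebyshev's inequality then gives $\ep V\le V_{\max}(n_\up,n_\dn)+o(D^2)$, and hence
\begin{equation}
\liminf_{b\to\infty}V_{\max}/D^2\ge\nu^2+F_* .
\label{lower}
\end{equation}

\subsubsection{Upper bound}

Fix $J_0$, and let $\mathcal C$ be the set of vectors $(x_{JM},z_{JM})_{J\le J_0}$ of all admissible pairs. It is convex and compact, being a finite-dimensional linear image of a bounded closed convex subset of $L^2$. Let $\mathbf X$ be the corresponding list of Hermitian operators: $(\rho^\up_{JM}+\rho^\dn_{JM})/(2D)$ and the real and imaginary parts of $\hat\Phi_{JM}/D$.

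For any state of the two shells, put $f_\up=\ep{e_a|\gamma_\up|e_a}$, $f_\dn=\ep{e_b|\gamma_\dn|e_b}$, $f=(f_\up+f_\dn)/2$, and $\zeta=\ep{e_a|\alpha|e_b}$. From $0\le\Gamma\le1$,
\begin{equation}
|\zeta|^2\le\min\{f_\up(1-f_\dn),f_\dn(1-f_\up)\}\le\sqrt{f_\up f_\dn(1-f_\up)(1-f_\dn)}\le f(1-f).
\end{equation}
By Eq.~\eqref{symbol}, $\ep{\mathbf X}$ lies within $o(1)$ of $\mathcal C$, uniformly over states. Every linear inequality valid on $\mathcal C$ therefore holds for $\mathbf X$ as an operator inequality, up to $o(1)$.

Now take any sequence of states with sharp particle numbers and fillings tending to $\nu$. The components of $\mathbf X$ are uniformly bounded, and their commutators are $O(1/D)$, as in the usual treatment of mean-field pairing models~\cite{Bogoliubov}. Along a subsequence, the expectation of each monomial in $\mathbf X$ converges to a limit independent of the ordering. The limit is a positive functional on a commutative algebra with bounded generators. By the spectral theorem it is the mean $\mathbb E$ of a probability measure.

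The linear inequalities above force this measure to be supported in $\mathcal C$, and the sharp numbers force $x_{00}=\nu$. In Eq.~\eqref{channels} we drop the negative spin-flip term and use $\rho^\up\rho^\dn\le(\rho^\up+\rho^\dn)^2/4$. Along the subsequence, and for resonant $J\le J_0$ in the second formula,
\begin{equation}
\limsup\frac{\ep V}{D^2}\le\nu^2+\mathbb E\!\sum_{1\le J\le J_0,\,M}\!(x_{JM}^2+|z_{JM}|^2)+\frac C{\sqrt{J_0}},\qquad
q_J\equiv\lim\frac{Q_J}D=\frac{\mathbb E\sum_M|z_{JM}|^2}{k_J^{(L)}} .
\label{upper}
\end{equation}
Letting $J_0\to\infty$ and using Eq.~\eqref{lower} proves Eq.~\eqref{energy}.

The Gibbs state maximizes $\ep V$ plus $\tau D$ times the entropy, and the entropy is at most $(D_a+D_b)\ln2$. For both ground and Gibbs states, we conclude that
\begin{equation}
\mathbb E\sum_{1\le J\le J_0,\,M}(x_{JM}^2+|z_{JM}|^2)\ge F_*-2\tau\ln2-\frac C{\sqrt{J_0}} .
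\label{master}
\end{equation}
Every subsequence has a further subsequence of this kind. Lower bounds on the $q_J$ are therefore bounds on the lower limits in Eqs.~\eqref{main} and \eqref{explicit}.

\subsection{LOFF order}

\subsubsection{Arbitrary shell mismatch}

Let $F_n$ be the supremum of $F(f,0)$ at $\int f=\nu$. It is the gain of the best deformed normal state. We show that $F_*>F_n$ for every $L$, by a Cooper instability at the edge of the set of occupied circles.

The value $F(f,0)$ depends only on the average of $f$ at fixed $\bn$, so we take $f=f(\bn)$. The identity $\pi^{-1}\int_0^\pi P_J(\cos\vartheta)\,d\vartheta=P_J(0)^2$ gives
\begin{equation}
\nu^2+F(f,0)=\int d\bn\,f\,\mathcal Kf,\qquad
(\mathcal Kf)(\bn)=\frac2\pi\int d\bn'\,\frac{f(\bn')}{|\bn\times\bn'|}.
\end{equation}
The operator $\mathcal K$ is positive and compact, with eigenvalues $P_J(0)^2$. A maximizer $f_0$ therefore exists. Put $U=\mathcal Kf_0$. The kernel has singularities of order $1/r$, with gradient of order $1/r^2$. Splitting the integral at distance $2r$ from them gives
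\begin{equation}
|U(\bn)-U(\bn')|\le Cr\ln(1/r)\quad\text{for small } r=|\bn-\bn'| .
\label{loglip}
\end{equation}

By the first variation, $f_0$ maximizes $\int Uf$ over $0\le f\le1$ with $\int f=\nu$. There is thus a level $U_0$ with $f_0=1$ where $U>U_0$ and $f_0=0$ where $U<U_0$. Write $u=|U-U_0|$. Positivity of $\mathcal K$ gives $F(f,0)\ge F_n-2\int u|f-f_0|$ whenever $\int f=\nu$.

To add pairing, note that $\sum_M|Y^{(L)}_{LM}|^2=D_LA_L$ at every $\Omega$, so $\sum_M|Y^{(L)}_{LM}|\ge\sqrt{D_LA_L}$. Take $|\zeta|=\sqrt{f(1-f)}$ and give $\zeta$ the phase of $Y^{(L)}_{LM}$. For the best $M$ we have $|z_{LM}|\ge\sqrt{A_L/D_L}\int|\zeta|$. Therefore
\begin{equation}
F_*-F_n\ge\frac{A_L}{D_L}\left(\int d\bn\sqrt{f(1-f)}\right)^2-2\int d\bn\,u\,|f-f_0| .
\label{cooper}
\end{equation}
If $f_0$ is not an indicator function, the choice $f=f_0$ already proves $F_*>F_n$.

Otherwise, let $\Sigma_+$ and $\Sigma_-$ be the occupied and empty sets. We claim that $\int_{\Sigma_\pm}u^{-1}=\infty$. For $\Sigma_+$ this is clear if $u$ vanishes on a subset of positive measure. If it does not, $\Sigma_+$ agrees almost everywhere with the open set $\{U>U_0\}$, and we place the north pole in that set. Since $\Sigma_-$ has positive measure, a set of meridians of positive measure reaches $U=U_0$ before the south pole. On each, Eq.~\eqref{loglip} gives $u\le Cr\ln(1/r)$ at small distance $r$ before the first such point. The integral $\int_0dr/[r\ln(1/r)]$ diverges, which proves the claim. The argument for $\Sigma_-$ is the same.

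We can thus choose $\delta>0$ so that both integrals $I_\pm=\int_{\Sigma_\pm}(u+\delta)^{-1}$ exceed $4D_L/A_L$. On $\Sigma_\pm$ set $f=f_0\mp\lambda_\pm^2/(u+\delta)^2$. Fix the ratio of the positive numbers $\lambda_\pm$ so that $\int f=\nu$, and take them small enough that $|f-f_0|\le1/2$. Equation~\eqref{cooper} gives
\begin{equation}
F_*-F_n\ge\sum_\pm\lambda_\pm^2I_\pm\left(\frac{A_LI_\pm}{2D_L}-2\right)>0 .
\end{equation}

The density terms in Eq.~\eqref{master} sum to at most $F_n$, and $k_J^{(L)}\le1$. Hence
\begin{equation}
\sum_{L\le J\le J_0}q_J\ge F_*-F_n-2\tau\ln2-CJ_0^{-1/2}.
\end{equation}
For large $J_0$ and small $\tau_0$, this proves Eq.~\eqref{main} with $c=(F_*-F_n)/2$.

\subsubsection{Small shell mismatch}

For an admissible pair with $\int f=\nu$, Bessel's inequality gives
\begin{equation}
\sum_{J\ge1,\,M}\left(\frac{x_{JM}^2}{k_J^{(0)}}+\frac{|z_{JM}|^2}{k_J^{(L)}}\right)\le\int d\Omega\left[(f-\nu)^2+|\zeta|^2\right]\le\nu(1-\nu),
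\end{equation}
where terms with $k=0$ are absent. This proves the Pauli bound quoted above. The coefficients obey $k_J^{(0)}\le1/4$ for $J\ge1$ and $k_J^{(L)}\le1/4$ for $J>L$. The remaining one is $k_L^{(L)}=A_L$, which equals $1/2$, $3/8$, and $5/16$ for $L=1,2,3$. The left side of Eq.~\eqref{master} is therefore at most $\nu(1-\nu)/4+(A_L-1/4)q_L$.

For a trial pair, take $f=\nu$ and $\zeta=\sqrt{\nu(1-\nu)}\,\varphi/|\varphi|$, with $\varphi$ in the complex span of the $Y^{(L)}_{LM}$. This gives
\begin{equation}
F_*\ge A_L\beta_L\,\nu(1-\nu),\qquad \beta_L=\Big(\int|\varphi|\Big)^2\Big/\int|\varphi|^2 .
\end{equation}
The span consists of the homogeneous polynomials of degree $2L$ in the unit spinor $(s_1,s_2)$ that parametrizes $\Omega$. We use $\int|s_1|^{2m}|s_2|^{2n}=m!\,n!/(m+n+1)!$, with factorials read as gamma functions when needed.

The choice $\varphi=s_1s_2$ gives $\beta_1=3\pi^2/32$, and $\varphi=s_1^2s_2^2$ gives $\beta_2=5/6$. For $L=3$ take $\varphi=s_1s_2(s_1^4-s_2^4)$. Then $\int|\varphi|^2=1/21$ and $\int|\varphi|^4=8/3003$, and H\"older's inequality gives $\beta_3\ge(\int|\varphi|^2)^2/\int|\varphi|^4=143/168$. Inserting these values into Eq.~\eqref{master} and letting $J_0\to\infty$ proves Eq.~\eqref{explicit}, with $c_L=(4A_L\beta_L-1)/(4A_L-1)$.

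\section{Implications}\label{sec:impl}

Within the BdG model, LOFF ground states are not confined to a strip near the uniform superfluid. They fill the region~\eqref{region}, which extends to zero attraction at every polarization. This does not question the individual solutions found in Ref.~\cite{HeChien}, where the chemical potentials were the inputs. At weak coupling, open shells require $\mu_\up\simeq\epsilon_a$ and $\mu_\dn\simeq\epsilon_b$. Such values are easy to miss in a scan of chemical potentials, although they account for almost all particle numbers. By Eq.~\eqref{axial}, a numerical search should also allow the gap to mix different magnetic quantum numbers.

In a state with sharp particle numbers, the modulation appears in the pair correlation. The rotationally averaged correlation of the open-shell pair field at angular separation $\vartheta$ is $\sum_J\kappa_JQ_JP_J(\cos\vartheta)$. By Eq.~\eqref{main}, it has long-wavelength components of order $D^2$. It is orthogonal to all polynomials in $\cos\vartheta$ of degree below $L$, so it changes sign at least $L$ times. The order also survives at finite temperature. For adjacent half-filled shells, Eq.~\eqref{explicit} guarantees a condensate for $T\le0.038\,gD$.

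These results have definite limits. They describe a shell effect: the condensed pairs number of order $\sqrt N$, and the bound~\eqref{Ec} is of order $gN^{3/4}$ at fixed $p$ and fillings. They do not establish LOFF order in the infinite plane. Section~\ref{sec:bdg} covers every polarization but omits the Hartree field, as Ref.~\cite{HeChien} does. Section~\ref{sec:exact} includes all correlations, but it takes $g\to0$ before $b\to\infty$ and assumes matched fillings and fixed $L$, so that $p\simeq L/b$. The exact problem at fixed $p$ and the optimal spatial pattern of the gap remain open.

\section{Conclusion}\label{sec:concl}

When the Fermi levels of a polarized gas on a sphere lie in different open shells, an arbitrarily weak attraction produces LOFF pairing. In BdG theory this holds at every polarization, and for a large gas the weak-coupling ground state lacks azimuthal symmetry. For large, equally filled shells with any fixed mismatch, the pairing survives the competition with density deformation and occurs in the exact weak-coupling ground state of the contact Hamiltonian.

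\end{document}
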